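\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[authoryear]{natbib}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{ass}{Assumption}
\theoremstyle{definition}
\newtheorem{exa}{Example}

\newcommand{\pa}[1]{\left(#1\right)}
\newcommand{\cro}[1]{\left[#1\right]}
\newcommand{\ac}[1]{\left\{#1\right\}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sQ}{\mathscr{Q}}
\newcommand{\sW}{\mathscr{W}}
\newcommand{\sX}{\mathscr{X}}
\newcommand{\sY}{\mathscr{Y}}
\newcommand{\gh}{\mathbf{h}}
\newcommand{\gQ}{\mathbf{Q}}
\newcommand{\gT}{\mathbf{T}}
\newcommand{\bX}{\boldsymbol{X}}
\newcommand{\bt}{{\boldsymbol{\theta}}}
\newcommand{\bT}{{\boldsymbol{\Theta}}}
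\newcommand{\bu}{\boldsymbol{\upsilon}}
\newcommand{\hbt}{{\widehat{\bt}}}
\newcommand{\obt}{{\overline{\bt}}}
\newcommand{\et}{^{\star}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Card}{Card}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}
\title[A short proof for $\rho$-estimators]{A short proof of the risk bound for
$\rho$-estimators of a regression function in exponential families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Given $n$ independent pairs $(W_i,Y_i)$, one models the conditional distribution
of $Y_i$ given $W_i$ by a one-parameter exponential family whose parameter is a
function of $W_i$ taken from a VC-subgraph class. Baraud and Chen proved that
the $\rho$-estimator built on this model satisfies an exponential deviation
inequality for a Hellinger-type loss, whether the model is correct or not. We
give a short proof of their theorem, for the same estimator and under the same
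assumption, which takes only Sauer's lemma from the literature. It involves no
chaining, no peeling, no covering numbers and no concentration inequality for
suprema. The constants $150$, $1.1\times10^{6}$ and $5014$ of the original
statement become $28$, $50$ and $50$. The main step bounds the exponential moment
of an empirical process by means of a product in which the functions can be
replaced by indicators of their subgraphs at no cost.
\end{abstract}
\maketitle

\section{Introduction}
The following example shows what the theorem we are concerned with is good for.

\begin{exa}[Poisson regression]\label{exa-P}
An insurer knows, for each of $n$ policyholders, a vector $W_i\in\R^d$ of risk
factors and the number $Y_i$ of claims filed during one year. A standard model
stipulates that, given $W_i=w$, the count $Y_i$ is Poisson with mean
$\exp(\eta_0+\langle\eta,w\rangle)$ for some unknown $(\eta_0,\eta)\in\R^{d+1}$.
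\end{exa}

The likelihood equation in $\eta_0$ forces the fitted means to add up to
$\sum_iY_i$. One mistyped count can therefore make the largest of them as large
as one likes. \citet{BC} showed that the $\rho$-estimators of \citet{BBS} and
\citet{BB} are free from this weakness, in every one-parameter exponential family
and for every class $\bT$ of regression functions with VC-subgraph dimension at
most $V$. In the notation of Sections~\ref{sect-set} and~\ref{sect-main}, their
Theorem~1 asserts that, for $\xi>0$ and with probability at least $1-e^{-\xi}$,
\begin{equation}\label{eq-BC}
\begin{split}
\gh^2(\gQ\et,\gQ_{\hbt})\le{}&150\inf_{\bt\in\bT}\gh^2(\gQ\et,\gQ_{\bt})\\
&+1.1\times10^{6}\,V\cro{9.11+\log_+\pa{\frac nV}}+5014\,(1.5+\xi).
\end{split}
\end{equation}
Nothing is required of the distribution of the data except independence.

The proof of \eqref{eq-BC} in \citet{BC}, which is the only one we know of, goes
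as follows. The densities of the model are shown to form a VC-subgraph class by
means of a theorem of \citet{VW} on intersections. The expected supremum of an
empirical process over such a class is bounded by chaining, using the packing
bound of \citet{H} and the contraction principle. This bound is converted into one
on the $\rho$-dimension of the model. The conclusion is then drawn from Theorem~1
of \citet{BB}, which rests on Talagrand's inequality, on a peeling argument and on
two moment inequalities for the test statistic (their Proposition~3).

Our purpose is to prove \eqref{eq-BC}, with smaller constants, without any of
these results. We use three facts instead, each of which is proved below in less
than a page.
\begin{itemize}
\item Uniformly over a class of functions $f$ with values in $[-1,1]$, the sum
$\sum_if(X_i)$ exceeds $\sum_i\E[f(X_i)+f^2(X_i)/2]$ by at most a multiple of the
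logarithm of the number of traces of the subgraphs (Theorem~\ref{thm-dev}).
\item For the functions $f$ that define the $\rho$-estimator, $\E[f+f^2/2]$ is at
most a difference of two squared Hellinger distances, up to constant factors.
This comes down to evaluating a convex quadratic at $\pm1$
(Proposition~\ref{prop-hell}).
\item The subgraphs of these functions have no more traces on $2n$ points than
those of $\bT$ have on $4n$ points (Proposition~\ref{prop-count}).
\end{itemize}

Several of the ideas we use are not ours. The final step, in which the estimator
is compared to a fixed element of the model through the antisymmetry of the test
statistic, is that of \citet{BBS} and \citet{BB}. Proposition~\ref{prop-hell} is a
one-piece substitute for the two moment inequalities of the latter paper. The
observation behind Proposition~\ref{prop-count}, namely that a level set of the
likelihood is an interval, is due to \citet{BC}. Exchanging the data with an
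independent copy goes back to \citet{VC}. Avoiding localization by means of a
compensating term is the idea of the offset and shifted processes of \citet{LRS}
and \citet{ZH}. The sum of maxima that ends the proof of Theorem~\ref{thm-dev} is
of the kind introduced by \citet{Sht} in universal coding.

The result closest to Theorem~\ref{thm-dev} is that of \citet{P}. He combines
symmetrization with the classical representation
$f(x)=\int_0^1\1_{t<f(x)}\,dt$ and obtains, without chaining, relative deviation
inequalities for i.i.d.\ data and functions with values in $[0,1]$. We use random
thresholds in the same spirit. His deviations are measured on the scale of the
first moment of $f$, whereas we need the second moment of a signed function: in a
regular model, $\E[f^2]$ is of the order of the squared Hellinger distance while
$\E|f|$ is of the order of the distance itself. What we add is
inequality~\eqref{eq-key}. It leads to an expression that is affine in each of its
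arguments, so that the passage to indicators is an identity and the second moment
is not lost.

Other recent works deal with different estimators. \citet{Ch} extends the
procedure of \citet{BC} to model selection. \citet{CL} estimate a density in
Hellinger distance by a minimum distance method, whose analysis goes through a
reverse data processing inequality that costs a logarithmic factor. \citet{KA}
study a modified $\rho$-posterior by PAC-Bayesian arguments, the complexity being
measured by a divergence to a prior.

Section~\ref{sect-set} fixes the framework. The estimator and the risk bound are
presented in Section~\ref{sect-main}. Section~\ref{sect-dev} contains the
deviation inequality together with its proof, and Section~\ref{sect-proofs} the
remaining proofs.

\section{The statistical setting}\label{sect-set}
The framework is that of \citet{BC}. The data $X_i=(W_i,Y_i)$, $1\le i\le n$, are
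independent and take their values in a product $\sX=\sW\times\sY$ of measurable
spaces. We write $\bX=(X_1,\ldots,X_n)$, $P_{W_i}$ for the distribution of $W_i$
and $Q_i\et(w)$ for the conditional distribution of $Y_i$ given $W_i=w$. The
latter is assumed to exist and to be a measurable function of $w$, the set of
probabilities on $\sY$ being endowed with the Borel $\sigma$-algebra of the total
variation distance. The $P_{W_i}$ and the $Q_i\et$ are otherwise arbitrary.

Let $\nu$ be a $\sigma$-finite measure on $\sY$, $S$ a real-valued measurable
function on $\sY$ and $I$ an interval on which
$A(\theta)=\log\int e^{\theta S}d\nu$ is finite. For $\theta\in I$, $Q_\theta$ is
the probability with density
\begin{equation}\label{eq-exp}
q_\theta(y)=e^{S(y)\theta-A(\theta)}
\end{equation}
with respect to $\nu$. These densities are positive, and $A$ is convex by
H\"older's inequality. The Gaussian distributions with known variance and the
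Bernoulli, Poisson and exponential distributions are all of this form.

A measurable function $\bt:\sW\to I$ provides a candidate
$\gQ_\bt=(Q_{\bt(\cdot)},\ldots,Q_{\bt(\cdot)})$ for
$\gQ\et=(Q_1\et,\ldots,Q_n\et)$. Its loss is
\begin{equation}\label{eq-loss}
\gh^2(\gQ\et,\gQ_\bt)=\sum_{i=1}^n\int_{\sW}
h^2\pa{Q_i\et(w),Q_{\bt(w)}}dP_{W_i}(w)\in[0,n].
\end{equation}
Here $h^2(P,Q)=\frac12\int(\sqrt{dP/d\mu}-\sqrt{dQ/d\mu})^2d\mu$ is the squared
Hellinger distance, $\mu$ being any $\sigma$-finite measure that dominates $P$
and $Q$.

\section{The main result}\label{sect-main}
\subsection{The estimation procedure}
Let $\bT$ be a non-empty, at most countable set of measurable functions from $\sW$
to $I$. For $\bt\in\bT$ and $x=(w,y)$, write $q_\bt(x)=q_{\bt(w)}(y)$. With
$\psi(z)=(z-1)/(z+1)$ for $z>0$, define
\[
\gT(\bX,\bt,\bt')=\sum_{i=1}^n\psi\pa{\sqrt{\frac{q_{\bt'}(X_i)}{q_\bt(X_i)}}}
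\quad\text{and}\quad
\bu(\bX,\bt)=\sup_{\bt'\in\bT}\gT(\bX,\bt,\bt').
\]
Since $\psi(1/z)=-\psi(z)$, we have $\gT(\bX,\bt,\bt')=-\gT(\bX,\bt',\bt)$. A
$\rho$-estimator $\hbt$ is a measurable selection from the set
\[
\sE(\bX)=\ac{\bt\in\bT,\ \bu(\bX,\bt)\le\inf_{\bt'\in\bT}\bu(\bX,\bt')
+\frac{\kappa}{25}},
\]
where $\kappa=280\sqrt2+74$. All we need about this constant is that
$\kappa/25<18.8$.

\subsection{The assumption and the performance of $\hbt$}
For a class $\sF$ of real-valued functions on a set $E$ and an integer $m\ge1$,
let
\[
\Gamma_m(\sF)=\max_{(x_1,t_1),\ldots,(x_m,t_m)\in E\times\R}
\Card\ac{\pa{\1_{f(x_j)>t_j}}_{1\le j\le m},\ f\in\sF}
\]
be the largest number of traces of the subgraphs of $\sF$ on $m$ points. The class
is VC-subgraph with dimension at most $V$ if $\Gamma_m(\sF)<2^m$ for all $m>V$.
In this case, the lemma of \citet{Sa} and \citet{She} states that
$\Gamma_m(\sF)\le\sum_{0\le k\le V}\binom mk$. For $m\ge V\ge1$, this sum is at
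most $(m/V)^V(1+V/m)^m$, hence
\begin{equation}\label{eq-sauer}
\Gamma_m(\sF)\le\pa{\frac{em}{V}}^V.
\end{equation}

\begin{ass}\label{ass-VC}
For some $V\ge1$, the class $\bT$ is VC-subgraph with dimension at most $V$.
\end{ass}

This holds in particular when $\bT$ is a subset of a possibly uncountable class
with the same property, which is the form the assumption takes in \citet{BC}.

\begin{thm}\label{thm-main}
Let Assumption~\ref{ass-VC} hold and let $\xi>0$. For any $\gQ\et$ and any
distributions of the $W_i$, with probability at least $1-e^{-\xi}$, every
$\hbt\in\sE(\bX)$ satisfies
\begin{equation}\label{eq-main}
\gh^2(\gQ\et,\gQ_{\hbt})\le28\inf_{\bt\in\bT}\gh^2(\gQ\et,\gQ_\bt)
+50V\cro{2.4+\log_+\pa{\frac nV}}+50\,\xi+76,
\end{equation}
where $\log_+=\max(0,\log)$.
\end{thm}

Inequality~\eqref{eq-main} implies \eqref{eq-BC} term by term. It also settles the
difficulty met in Example~\ref{exa-P}: if the conditional distributions of all the
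data but $k$ are given by some $\bt\in\bT$, the infimum in \eqref{eq-main} is at
most $k$, whatever the $k$ outliers are.

\subsection{From exponential to unimodal families}
Apart from measurability, the proof of Theorem~\ref{thm-main} uses
\eqref{eq-exp} only through the following property:
\begin{equation}\label{eq-unimodal}
\text{for all $y\in\sY$ and $c\in\R$,}\quad
\{\theta\in I,\ q_\theta(y)>c\}\ \text{is an interval,}
\end{equation}
together with the positivity of the densities. (An interval may be empty.)
Property~\eqref{eq-unimodal} holds under \eqref{eq-exp} because
$\theta\mapsto\log q_\theta(y)$ is concave. The same proof therefore gives the
following result.

\begin{cor}
Theorem~\ref{thm-main} remains true when \eqref{eq-exp} is replaced by any family
of positive probability densities $q_\theta(y)$, jointly measurable in
$(\theta,y)$, that satisfies \eqref{eq-unimodal} and for which
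$\theta\mapsto Q_\theta$ is continuous for $h$.
\end{cor}

This covers the continuous and strictly monotone reparametrizations of an
exponential family, hence Corollary~1 of \citet{BC}. It also covers translation
families such as the Cauchy one.

\section{A deviation inequality for the supremum of an empirical process}
\label{sect-dev}
In this section $\sX$ is an arbitrary measurable space.

\begin{thm}\label{thm-dev}
Let $X_1,\ldots,X_n$ be independent random variables with values in $\sX$ and
$\sF$ a non-empty, at most countable class of measurable functions from $\sX$ to
$[-1,1]$. Set $\chi(t)=t+t^2/2$ and
\[
Z=\sup_{f\in\sF}\sum_{i=1}^n\Big(f(X_i)-\E\cro{\chi(f(X_i))}\Big).
\]
Then $\E[e^{4Z/25}]\le\Gamma_{2n}(\sF)$. Consequently, for all $\xi>0$,
\[
\P\cro{Z>\frac{25}{4}\big(\log\Gamma_{2n}(\sF)+\xi\big)}\le e^{-\xi}.
\]
\end{thm}

\begin{proof}
The second assertion follows from the first by Markov's inequality. Let
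$\lambda=4/25$ and $\varphi(t)=e^{2\lambda t}/2$.

\emph{An elementary inequality.} For $t\in[-1,1]$, the bounds
$\cosh x\le e^{x^2/2}$ and $|2t+t^2/2|\le5|t|/2$ give
\[
\varphi(t)+\frac{e^{-2\lambda\chi(t)}}{2}
=e^{-\lambda t^2/2}\cosh\pa{2\lambda t+\frac{\lambda t^2}{2}}
\le\exp\pa{-\frac{\lambda t^2}{2}+\frac{25\lambda^2t^2}{8}}=1.
\]
In particular $\varphi\le1$ on $[-1,1]$. Since $ab\le(a^2+b^2)/2$, we deduce that
\begin{equation}\label{eq-key}
e^{\lambda s-\lambda\chi(t)}\le\varphi(s)+\frac{e^{-2\lambda\chi(t)}}{2}
\le1+\varphi(s)-\varphi(t)\quad\text{for all }s,t\in[-1,1].
\end{equation}

\emph{From functions to indicators.} Let $\bX'=(X_1',\ldots,X_n')$ be an
independent copy of $\bX=(X_1,\ldots,X_n)$. Let $U_1,U_1',\ldots,U_n,U_n'$ be
independent of $(\bX,\bX')$ and i.i.d., distributed as $\varphi^{-1}(\zeta)$ with
$\zeta$ uniform on $(0,1)$. Thus $\P[U_i<t]=\varphi(t)$ for $t\in[-1,1]$. Set
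\[
d_i(f)=\1_{f(X_i)>U_i}-\1_{f(X_i')>U_i'}\in\{-1,0,1\}.
\]
Given $(\bX,\bX')$, the variables $d_1(f),\ldots,d_n(f)$ are independent with
means $\varphi(f(X_i))-\varphi(f(X_i'))$. Using successively Jensen's inequality,
\eqref{eq-key} and this remark, we get for each $f\in\sF$
\begin{align*}
e^{\lambda\sum_i(f(X_i)-\E[\chi(f(X_i))])}
&\le\E\cro{\prod_{i=1}^ne^{\lambda f(X_i)-\lambda\chi(f(X_i'))}\,\middle|\,\bX}\\
&\le\E\cro{\prod_{i=1}^n\big(1+\varphi(f(X_i))-\varphi(f(X_i'))\big)
\,\middle|\,\bX}\\
&=\E\cro{\prod_{i=1}^n\big(1+d_i(f)\big)\,\middle|\,\bX}.
\end{align*}
Taking the supremum over $f$ and then the expectation yields
\begin{equation}\label{eq-prod}
\E\cro{e^{\lambda Z}}\le\E\cro{\max_{d\in D}\prod_{i=1}^n(1+d_i)}
\quad\text{with}\quad D=\ac{(d_i(f))_{1\le i\le n},\ f\in\sF}.
\end{equation}
The random set $D$ has at most $\Gamma_{2n}(\sF)$ elements, since $(d_i(f))_i$ is
determined by the trace of the subgraph of $f$ on the $2n$ points $(X_i,U_i)$,
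$(X_i',U_i')$.

\emph{Symmetrization.} Exchanging $(X_i,U_i)$ and $(X_i',U_i')$ preserves the joint
distribution of all the variables and turns $d_i(f)$ into $-d_i(f)$ for every $f$.
The last expectation in \eqref{eq-prod} is therefore unchanged if each $d_i$ is
replaced by $\eps_id_i$, for any $\eps\in\{-1,1\}^n$. We average over $\eps$. All
the factors being nonnegative, the maximum is at most the sum and
\[
\frac1{2^n}\sum_{\eps}\max_{d\in D}\prod_{i=1}^n(1+\eps_id_i)
\le\sum_{d\in D}\prod_{i=1}^n\frac{(1+d_i)+(1-d_i)}{2}=\Card D.
\]
Hence $\E[e^{\lambda Z}]\le\Gamma_{2n}(\sF)$.
\end{proof}

Theorem~\ref{thm-dev} is not a new proof of the bound on expected suprema given in
Theorem~2 of \citet{BC}, whose logarithmic factor depends on the variance and not
on $n$. That refinement is not needed for \eqref{eq-BC}.

\section{Proofs}\label{sect-proofs}
\subsection{Two preliminary results}
The first one bounds the expectations that appear in Theorem~\ref{thm-dev}.

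\begin{prop}\label{prop-hell}
Let $Q$ and $Q'$ be probabilities on $\sY$ with positive densities $q$ and $q'$
with respect to $\nu$, and let $f=\psi(\sqrt{q'/q})$. For every probability $P$
on $\sY$, dominated by $\nu$ or not,
\[
\int\pa{f+\frac{f^2}{2}}dP\le\frac72h^2(P,Q)-\frac14h^2(P,Q').
\]
\end{prop}

\begin{proof}
Let $\mu=P+\nu$, $r=\sqrt{dP/d\mu}$, $a=\sqrt{q\,d\nu/d\mu}$ and
$b=\sqrt{q'\,d\nu/d\mu}$. Then $a^2$ and $b^2$ are densities of $Q$ and $Q'$ with
respect to $\mu$, and $(a+b)f=b-a$ everywhere, including where $d\nu/d\mu$
vanishes. Set $u=r-a$, $v=r-b$ and $s=(a+b)/2$, so that
\[
r=s+\frac{u+v}{2},\qquad sf=\frac{u-v}{2},\qquad s^2f=\frac{b^2-a^2}{4}.
\]
It follows that
\[
rf=\frac{u-v+(u+v)f}{2}\quad\text{and}\quad
r^2f=\frac{b^2-a^2}{4}+\frac{u^2-v^2}{2}+\frac{(u+v)^2}{4}f.
\]
Hence $r^2(f+f^2/2)=(b^2-a^2)/4+G(f)$ at each point of $\sY$, where
\[
G(t)=\frac{u^2-v^2}{2}+\frac{(u+v)^2}{4}\,t+\frac{[u-v+(u+v)t]^2}{8}.
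\]
The function $G$ is convex in $t$ and $|f|\le1$, so that $G(f)$ is at most the
larger of
\[
G(1)=\frac{5u^2+2uv-v^2}{4}\quad\text{and}\quad G(-1)=\frac{u^2-2uv-v^2}{4}.
\]
Since $2|uv|\le2u^2+v^2/2$, we obtain $G(f)\le7u^2/4-v^2/8$. It remains to
integrate with respect to $\mu$, using $\int(b^2-a^2)d\mu=0$,
$\int u^2d\mu=2h^2(P,Q)$ and $\int v^2d\mu=2h^2(P,Q')$.
\end{proof}

The second one bounds the number of traces.

\begin{prop}\label{prop-count}
Fix $\obt\in\bT$ and let $\sF=\{f_\bt,\ \bt\in\bT\}$ with
$f_\bt=\psi(\sqrt{q_\bt/q_{\obt}})$. Then $\Gamma_{2n}(\sF)\le\Gamma_{4n}(\bT)$.
\end{prop}

\begin{proof}
Fix points $x_j=(w_j,y_j)\in\sX$ and numbers $t_j\in\R$, $1\le j\le2n$. Since
$\psi$ is increasing, it follows from \eqref{eq-unimodal} that there are intervals
$J_j$, independent of $\bt$, such that $f_\bt(x_j)>t_j$ if and only if
$\bt(w_j)\in J_j$. Choose a finite subset $\bT_0$ of $\bT$ that produces all the
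vectors $(\1_{f_\bt(x_j)>t_j})_j$. As the set $\{\bt(w_j),\ \bt\in\bT_0\}$ is
finite, there are real numbers $a_j\le b_j$ such that $J_j$ and $(a_j,b_j]$ contain
the same elements of it. Thus
\[
\1_{f_\bt(x_j)>t_j}=\1_{\bt(w_j)>a_j}-\1_{\bt(w_j)>b_j}
\quad\text{for all $\bt\in\bT_0$ and all $j$.}
\]
Each of our vectors is therefore a function of the trace of the subgraph of some
$\bt\in\bT_0$ on the $4n$ points $(w_j,a_j)$, $(w_j,b_j)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm-main}}
Write $H(\bt)=\gh^2(\gQ\et,\gQ_\bt)$. Since $H\le n$, there is nothing to prove
when $n<V$, and we assume that $n\ge V$. Fix a non-random $\obt\in\bT$ such that
$H(\obt)\le\inf_{\bT}H+1/35$, and let $f_\bt$ and $\sF$ be as in
Proposition~\ref{prop-count}. Note that
$\gT(\bX,\obt,\bt)=\sum_if_\bt(X_i)$.

We apply Proposition~\ref{prop-hell} with $P=Q_i\et(w)$, $Q=Q_{\obt(w)}$ and
$Q'=Q_{\bt(w)}$, integrate with respect to $P_{W_i}$ and sum over $i$. This gives
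\[
\sum_{i=1}^n\E\cro{\chi(f_\bt(X_i))}\le\frac72H(\obt)-\frac14H(\bt)
\quad\text{for all }\bt\in\bT.
\]
By Proposition~\ref{prop-count} and \eqref{eq-sauer},
$\Gamma_{2n}(\sF)\le(4en/V)^V$. Theorem~\ref{thm-dev} then shows that, on an event
of probability at least $1-e^{-\xi}$,
\begin{equation}\label{eq-unif}
\gT(\bX,\obt,\bt)\le\frac72H(\obt)-\frac14H(\bt)+\Delta
\quad\text{for all }\bt\in\bT,
\end{equation}
where $\Delta=(25/4)[V\log(4en/V)+\xi]$.

On this event, $\bu(\bX,\obt)\le(7/2)H(\obt)+\Delta$ since $H\ge0$. Every
$\hbt\in\sE(\bX)$ consequently satisfies
\[
-\gT(\bX,\obt,\hbt)=\gT(\bX,\hbt,\obt)\le\bu(\bX,\hbt)
\le\bu(\bX,\obt)+\frac{\kappa}{25}\le\frac72H(\obt)+\Delta+\frac{\kappa}{25}.
\]
Adding this to \eqref{eq-unif} taken at $\bt=\hbt$ and multiplying by $4$, we get
\[
H(\hbt)\le28H(\obt)+8\Delta+\frac{4\kappa}{25}
\le28\inf_{\bT}H+0.8+50\cro{V\log\pa{\frac{4en}{V}}+\xi}+75.2.
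\]
Since $\log(4e)<2.4$, this proves \eqref{eq-main}.\qed

\end{document}
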